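\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\Hcal{\mathcal H}
\newcommand\Fcal{\mathcal F}
\newcommand\Dcal{\mathcal D}
\newcommand\Ecal{\mathcal E}
\newcommand\loc{\mathrm{loc}}
\newcommand\bw{\bar w}
\newcommand\bv{\bar v}
\newcommand\bg{\bar g}
\newcommand\bh{\bar h}
\newcommand\bH{\bar H}

\begin{document}

\title[Singular limits across the axis in phase dynamics]
{Singular limits across the axis in phase dynamics\\ with physical viscosity and capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joseph and LeFloch studied self-similar approximations of the Riemann problem in phase dynamics, with physical viscosity $\eps$ and capillarity $\delta$. In the hyperbolic-elliptic regime they justified the singular limit away from the axis $x=0$, for small $\delta/\eps^2$ and under a growth restriction on the stress. We remove these three restrictions. For arbitrary Riemann data and $\delta=o(\eps)$ we construct solutions on the whole line which converge strongly, along subsequences, to an entropy solution. No concentration and no oscillating zone remains on the axis. For $\delta=O(\eps^2)$, with any ratio, the solutions are uniformly bounded and the velocity has uniformly bounded variation. If, moreover, the material has at most two phases and the data are hyperbolic, the total variation of both components is bounded by a multiple of the initial jump. Examples show that both ranges of $\delta$ are optimal, and that the last estimate fails for elliptic data.

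The proofs are based on a one-parameter family of monotone energies, which forces the oscillations in each wave fan to be nested.
\end{abstract}

\maketitle

%===============================================================
\section{Introduction}

The isothermal motion of a fluid or a bar that can change phase is governed, in Lagrangian coordinates, by
\begin{equation}\label{first}
\del_t v-\del_x\sigma(w)=0,\qquad \del_t w-\del_x v=0 .
\end{equation}
Here $v$ is the velocity, $w$ the strain or specific volume, and $\sigma$ the stress. The system is hyperbolic in $\Hcal:=\{\sigma_w>0\}$ and elliptic where $\sigma_w<0$. We are interested in its Riemann problem, with the constant data $(v_l,w_l)$ for $x<0$ and $(v_r,w_r)$ for $x>0$.

Physically relevant solutions are selected by viscosity and capillarity. If these effects are represented by the scale-invariant terms $\eps t\,v_{xx}-\delta t^2w_{xxx}$ in the momentum equation, solutions depending on $y=x/t$ satisfy
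\begin{equation}\label{ode}
-y\,v'-\sigma(w)'=\eps\,v''-\delta\,w''',\qquad -y\,w'-v'=0,
\end{equation}
\begin{equation}\label{bc}
(v,w)(-\infty)=(v_l,w_l),\qquad (v,w)(+\infty)=(v_r,w_r).
\end{equation}
Joseph and LeFloch \cite{JL} set two goals for this problem:
\begin{enumerate}
\item to construct solutions which satisfy, uniformly in $\eps$ and $\delta$,
\begin{equation}\label{BV}
TV(v)+TV(w)\le C\,\big(|v_r-v_l|+|w_r-w_l|\big);
\end{equation}
\item to prove that they converge strongly to a weak solution of \eqref{first}.
\end{enumerate}
They treated uniformly hyperbolic laws with $\delta=\gamma\eps^2$ and $\gamma\ge0$ small. For laws that are uniformly hyperbolic only for large $|w|$, they assumed $|\sigma_w|\le c_1|w|^{2-\eta}$ at infinity and obtained results away from the axis. For $\delta=0$ their limit solves \eqref{first} in $y\ne0$, with the bound $|w|\lesssim 1/|y|$. For $0<\gamma<1/4$ and $\sigma_w\ge-c$, the whole sector $|y|\le(4c\gamma/(1-4\gamma))^{1/2}$ is left out. This left room for a concentration on the axis, or for an oscillating pattern of positive thickness around it.

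We construct solutions for which neither occurs. Throughout, $\sigma$ is a $C^1$ function on an open interval $I$, and we assume that for some $[\alpha,\beta]\subset I$
\begin{equation}\label{H1}
\sigma_w>0\ \text{ on } I\setminus[\alpha,\beta],\qquad
\sigma(\alpha)\le\sigma\le\sigma(\beta)\ \text{ on }[\alpha,\beta],
\end{equation}
\begin{equation}\label{H2}
\int_{\inf I}^{\alpha}\sqrt{\sigma_w}\,dw=\int_\beta^{\sup I}\sqrt{\sigma_w}\,dw=+\infty .
\end{equation}
Condition \eqref{H2} is the usual one excluding vacuum. There is no upper bound on the growth of $\sigma$ or on the number of elliptic regions. All the scalar stress laws of \cite{JL} are included. So are $w^3\pm w$ and the van der Waals isotherms with positive pressure $-\sigma$.

Let $W$ be a primitive of $\sigma$, and set
\[
W(k|j):=W(k)-W(j)-\sigma(j)(k-j).
\]
A \emph{Riemann solution} is a pair $(v,w)$, with $v,w,\sigma(w)\in L^1_\loc(\RR)$, which solves \eqref{ode} with $\eps=\delta=0$ in the sense of distributions on the whole line, and equals the data for large $|y|$. Then $(v,w)(x/t)$ is a weak solution of the Riemann problem for \eqref{first}. It is an \emph{entropy} solution if, in addition, $\Ecal:=v^2/2+W(w)$ and $v\sigma(w)$ are locally integrable and
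\begin{equation}\label{entropy}
-y\,\Ecal'-(v\,\sigma(w))'\le0\qquad\text{on }\RR .
\end{equation}

Our results are organized as follows. Section~2 introduces the monotone energies. In Section~3 we prove existence, and strong convergence to an entropy Riemann solution, for all data and all $\delta=o(\eps)$.

Section~4 deals with $0\le\delta\le\Gamma\eps^2$, where $\Gamma$ is arbitrary. We bound $w$ and $TV(v)$ for all data, and show that the limit has bounded variation whenever $\sigma$ is piecewise monotone. When there is at most one elliptic interval, we prove \eqref{BV} on the whole line for all data in $\Hcal$. With three or more phases we prove \eqref{BV} for strictly stable data and for data in the two extreme phases. For the other hyperbolic data of such materials, and $\delta>0$, we do not know whether $TV(w)$ can be bounded uniformly before passing to the limit.

Section~5 shows that $\delta=o(\eps)$ is in general necessary for strong convergence, that $\delta=O(\eps^2)$ is in general necessary for \eqref{BV}, and that \eqref{BV} can fail when one of the data is elliptic.

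The self-similar viscosity method goes back to Dafermos \cite{D1,D2}. It was applied to phase transitions, with artificial viscosity in both equations, by Slemrod \cite{S2}, Fan \cite{Fan}, and Fan and Slemrod \cite{FS}. Tzavaras treated hyperbolic elastodynamics with physical viscosity \cite{T1} and general hyperbolic systems with small data \cite{T2}. For hyperbolic systems, a capillarity below a threshold was included by LeFloch and Rohde \cite{LR} and by Choudhury, Joseph, and LeFloch \cite{CJL}. The purely viscous construction of \cite{JL} was recently extended to relativistic fluids in \cite{LP}.

Viscous-capillary traveling waves are studied in \cite{S1,BL,CLSW}. Our energy is modeled on the mechanical energy used for such waves, with the speed and the Rayleigh line now depending on $y$. For scalar equations, the scaling $\delta\sim\eps^2$ is familiar from the theory initiated by Schonbek \cite{Sch}, and the range $\delta=o(\eps)$ was reached by Perthame and Ryzhik \cite{PR} for traveling waves with a convex flux.

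%===============================================================
\section{Self-similar solutions with viscosity and capillarity}

In this section $\sigma\in C^1(\RR)$, $0<\eps\le1$, and $\delta>0$. Solutions are of class $C^3$. From now on, $s$ and $t$ denote values of the variable $y$. The equations are invariant under the reflection $(v,w)(y)\mapsto(-v,w)(-y)$, and under $(v,w,\sigma)\mapsto(-v,-w,-\sigma(-\,\cdot))$. We therefore often state only the estimates for $y\ge0$, or only the upper bounds.

Set
\[
m:=\delta w''+\eps yw',\qquad S:=\sigma(w)-m,\qquad g:=S-y^2w,\qquad U:=v+yw .
\]
Thus $S$ is the total stress. The system \eqref{ode} is equivalent to $v'=-yw'$ together with
\begin{equation}\label{sys}
\delta w''+\eps yw'=\sigma(w)-S,\qquad S'=y^2w' .
\end{equation}
In particular,
\begin{equation}\label{mg}
m=\sigma(w)-y^2w-g,\quad m'=(\sigma_w(w)-y^2)\,w',\quad g'=-2yw,\quad U'=w .
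\end{equation}
For each level $k\in\RR$ define
\begin{equation}\label{defH}
\begin{aligned}
H(y,k)&:=W(k)-\tfrac12y^2k^2-g(y)\,k+h(y),\\
h&:=\tfrac\delta2w'^2-W(w)+gw+\tfrac12y^2w^2 .
\end{aligned}
\end{equation}
By \eqref{mg} we have $h'=-y(\eps w'^2+w^2)$. This gives the identities on which the paper rests:
\begin{equation}\label{mono}
\del_yH(y,k)=-y\,\big(\eps w'^2+(w-k)^2\big),
\end{equation}
\begin{equation}\label{diag}
H(y,w(y))=\tfrac\delta2w'^2,\qquad \del_kH(y,w(y))=m,\qquad \del_k^2H(y,k)=\sigma_w(k)-y^2 .
\end{equation}

\begin{lemma}[Decay at infinity]\label{decay}
Let $\delta\le\Gamma\eps^2$, and let $w$ solve \eqref{sys} with $|\sigma_w(w)|\le K$. There is $Y_1=Y_1(K,\Gamma)\ge1$ such that $N:=m^2+\delta^2w''^2+2\delta y^2w'^2$ satisfies
\[
\tfrac12\eps^2y^2w'(y)^2\le N(y)\le N(s)\exp\Big(-\frac{y^2-s^2}{6(1+\Gamma)\eps}\Big),
\qquad y\ge s\ge Y_1 .
\]
\end{lemma}

\begin{proof}
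Put $z=\delta w''$. The first inequality follows from $\eps yw'=m-z$. By \eqref{mg},
\[
\tfrac12N'=(2\sigma_w-\eps)\,w'z-\eps y\,\big(y^2-\sigma_w-2\delta/\eps\big)\,w'^2-\frac{\eps y}\delta z^2 .
\]
The first term is at most $\frac{\eps y}{2\delta}z^2+\frac{\eps\Gamma(2K+1)^2}{2y}w'^2$. Hence $N'\le-\frac y\eps(\eps^2y^2w'^2+z^2/\Gamma)$ for $y\ge Y_1(K,\Gamma)$. Since $N\le3(1+\Gamma)(\eps^2y^2w'^2+z^2/\Gamma)$, the lemma follows.
\end{proof}

The lemma applies to any single solution of \eqref{ode}--\eqref{bc}, with $\Gamma=\delta/\eps^2$. Together with \eqref{diag}, it shows that $H(y,w_r)\to0$ as $y\to+\infty$. Therefore
\begin{equation}\label{energy}
H(y,w_r)=\int_y^\infty z\,\big(\eps w'^2+(w-w_r)^2\big)\,dz,\qquad y\ge0,
\end{equation}
and
\begin{equation}\label{point}
(w(y)-w_r)^2\le2\int_y^\infty|w-w_r|\,|w'|\,dz\le\frac{H(0,w_r)}{y\sqrt\eps},\qquad y>0 .
\end{equation}

\begin{lemma}[Nested oscillations]\label{nested}
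Consider a nonconstant solution of \eqref{ode}--\eqref{bc}. If $t\ge0$ and $H(t,k)\le0$, then $(w-k)(w_r-k)>0$ on $(t,\infty)$. This applies to $k=w(t)$ whenever $w'(t)=0$. The critical points of $w$ in $[0,\infty)$ are isolated, and are alternately maxima above $w_r$ and minima below $w_r$. The maxima decrease and the minima increase.
\end{lemma}

\begin{proof}
The function $u=w'$ solves $\delta u''+\eps yu'+(y^2+\eps-\sigma_w(w))u=0$, so its zeros are simple. By \eqref{mono}, $H(y,k)<0$ for $y>t$. Hence $w(y)\ne k$ by \eqref{diag}, and $k\ne w_r$ by \eqref{energy}. All the assertions follow, since $w(y)\to w_r$.
\end{proof}

The next lemma says that crossing a level to which the solution later returns has a definite cost. We write
\[
D(s,t):=\eps\int_s^ty\,w'^2\,dy .
\]

\begin{lemma}[Cost of a return]\label{cost}
Consider a solution of \eqref{ode}--\eqref{bc}, and let $0\le s<t$. Let $Z$ be the set of $y\in[s,t]$ such that the value $w(y)$ is also taken on $[t,\infty)$. Then
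\[
\Big(\int_Zy\,|w'|\,dy\Big)^2\le\frac{2\delta}{\eps^2}\,D(s,t).
\]
\end{lemma}

\begin{proof}
We may assume that $w$ is not constant, so that $D(y,t)>0$ for $y<t$. If $y\in Z$ and $k=w(y)$, then $H(t,k)\ge0$ by \eqref{mono} and \eqref{diag}. Hence $\frac\delta2w'(y)^2=H(y,k)\ge D(y,t)$, and
\[
-\del_y\sqrt{D(y,t)}=\frac{\eps yw'^2}{2\sqrt{D(y,t)}}\ge\frac\eps{\sqrt{2\delta}}\,y|w'|\qquad\text{on }Z\setminus\{t\} .
\]
The left-hand side is nonnegative on all of $[s,t)$, and it remains to integrate.
\end{proof}

%===============================================================
\section{Phase dynamics with moderate capillarity}

The purpose of this section is the following result.

\begin{theorem}[Singular limit on the whole line]\label{main}
Assume \eqref{H1}--\eqref{H2}, and let $\Dcal\subset(\RR\times I)^2$ be a compact set of Riemann data. There is $\kappa>0$ such that, for all data in $\Dcal$ and all
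\begin{equation}\label{range}
0<\eps\le\kappa,\qquad 0<\delta\le\kappa\,\eps,
\end{equation}
the problem \eqref{ode}--\eqref{bc} has a solution of class $C^3(\RR)$. These solutions can be chosen so that, for fixed data, every sequence of them with $\eps\to0$ and $\delta/\eps\to0$ has a subsequence converging in $L^1_\loc(\RR)$ to an entropy Riemann solution.
\end{theorem}

The data may lie in the elliptic region. The case $\delta=0$ is covered by Theorem~\ref{mainBV} below. We will shoot from the axis and use the Brouwer degree, so we need estimates that are uniform along a homotopy.

Fix numbers $A<a<\alpha<\beta<b<B$. A problem $(\sigma,v_l,w_l,v_r,w_r)$ is called \emph{admissible} if $\sigma\in C^1(\RR)$ satisfies \eqref{H1} with $I=\RR$, if $w_l,w_r\in[\alpha,\beta]$, and if
\begin{equation}\label{novac}
|v_r-v_l|<2\min\Big(\int_a^\alpha\sqrt{\sigma_w}\,dw,\ \int_\beta^b\sqrt{\sigma_w}\,dw\Big).
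\end{equation}
Let $\Fcal$ be a family of admissible problems that is compact in $C^1_\loc(\RR)\times\RR^4$. Let $K\ge1$ bound $|\sigma_w|$ on $[A,B]$ for all its members, and put $P:=2(1+K)(B-A)$. A solution of \eqref{ode}--\eqref{bc} with $\delta>0$ is called \emph{centered} if
\begin{equation}\label{box}
A\le w(0)\le B,\qquad \sqrt\delta\,|w'(0)|\le P,\qquad \sigma(a)\le S(0)\le\sigma(b).
\end{equation}
For such a solution, $H(0,k)\le E:=P^2/2+K(B-A)^2$ for $k\in[A,B]$. Thus
\begin{equation}\label{E}
\begin{aligned}
&\int_0^\infty y\,\big(\eps w'^2+(w-w_r)^2\big)\,dy\le E,\\
&\int_{-\infty}^0|y|\,\big(\eps w'^2+(w-w_l)^2\big)\,dy\le E .
\end{aligned}
\end{equation}
By the Cauchy--Schwarz inequality, with $C$ depending only on $A,B,K$,
\begin{equation}\label{gbound}
|g(y)-S(0)|\le C\,(|y|+y^2).
\end{equation}

A \emph{centered sequence} is a sequence $(v_n,w_n)$ of centered solutions, with $\eps_n\to0$ and $\delta_n/\eps_n\to0$, of problems that converge in $\Fcal$. We denote their stress laws by $\sigma_n$, and reserve $\sigma,v_l,w_l,v_r,w_r$ for the limit problem.

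\begin{proposition}[Compactness]\label{compact}
Every centered sequence has a subsequence with the following properties.
\begin{enumerate}
\item[(i)] $(v_n,w_n)$ converges a.e.\ and in $L^1_\loc(\RR)$ to an entropy Riemann solution $(\bv,\bw)$.
\item[(ii)] $g_n\to\bg$ locally uniformly, $h_n\to\bh$ and $H_n\to\bH$ pointwise, and for a.e.\ $y$
\begin{equation}\label{limitH}
\begin{aligned}
\bg(y)&=\sigma(\bw(y))-y^2\bw(y),\\
\bH(y,k)&=W(k|\bw(y))-\tfrac12y^2(k-\bw(y))^2\qquad\text{for all }k .
\end{aligned}
\end{equation}
\item[(iii)] For large $n$ one has $A<w_n<B$ on $|y|\ge Y$, where $Y$ depends only on $A,\alpha,\beta,B,K$.
\end{enumerate}
\end{proposition}

We call $y\neq0$ \emph{regular} if it is a Lebesgue point of $\bw$ at which $w_n(y)\to\bw(y)$ and \eqref{limitH} holds.

\begin{proof}
{\it Step 1. Cluster points are double zeros of $\bH$.} We pass to subsequences without comment. By \eqref{E}, $w_n$ has a weak limit $\bw$ in $L^2_\loc(\RR\setminus\{0\})$, and $g_n$ is bounded in $H^1_\loc(\RR)$. The functions $h_n$ are locally bounded and monotone on each half-line. So $g_n$, $h_n$, and $H_n$ converge as stated, and $H_n(y,\cdot)\to\bH(y,\cdot)$ in $C^2_\loc$ for every $y$.

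Since $\delta_n/\eps_n\to0$, \eqref{E} gives $\delta_nw_n'^2\to0$ in $L^1_\loc(\RR\setminus\{0\})$. Let $\chi\in C^1_c(\RR\setminus\{0\})$ and $\psi\in C^1_c(\RR)$ be nonnegative. By \eqref{mg}, the function $\zeta_n=\chi\,\psi(w_n)\,m_n$ satisfies $|\zeta_n|\le C$ and $|\zeta_n'|\le C(1+|w_n'|)$. Hence
\[
\int\chi\,\psi(w_n)\,m_n^2\,dy=\int(\eps_ny\zeta_n-\delta_n\zeta_n')\,w_n'\,dy
\le C\big(\delta_n/\eps_n+\sqrt{\eps_n}\big)\to0 .
\]
By a diagonal extraction and \eqref{diag}, for $y$ outside a null set every finite cluster point $k$ of $w_n(y)$ satisfies
\begin{equation}\label{double}
\bH(y,k)=\del_k\bH(y,k)=0 .
\end{equation}
By Fatou's lemma, such a cluster point exists for a.e.\ $y$.

\medskip\noindent{\it Step 2. Absence of oscillations.} We use a counting argument of Morse--Sard type. Let $\rho$ be the weak-$*$ limit of $\min(1,(w_n-\bw)^2)$, and let $\mu=y\rho\,dy$ on $(0,\infty)$. By \eqref{mono} and weak convergence, for $0<s<t$ and all $k$,
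\begin{equation}\label{limmono}
\bH(s,k)-\bH(t,k)\ge\int_s^ty\,(\bw-k)^2\,dy+\mu([s,t]).
\end{equation}
Let $Z_R$ be the set of $y\in(0,R)$, outside the above null set, with $\liminf|w_n(y)|\le R$. For each $y\in Z_R$ choose a cluster point $k(y)\in[-R,R]$. For $s<t$ in $Z_R$, \eqref{double} and \eqref{limmono} give
\[
\mu([s,t])\le-\bH(t,k(s))\le C_R\,(k(s)-k(t))^2 .
\]
Split $Z_R$ into $2j+1$ consecutive pieces of equal $\mu$-measure, and pick a point in each odd-numbered piece. Two of these $j+1$ points satisfy $|k(s)-k(t)|\le2R/j$. Hence $\mu(Z_R)\le C_R(2j+1)(2R/j)^2$ for every $j$, and so $\mu=0$.

It follows that $w_n\to\bw$ locally in measure, hence in $L^1_\loc(\RR\setminus\{0\})$ and, along a subsequence, a.e. Now \eqref{double} with $k=\bw(y)$ yields \eqref{limitH}.

\medskip\noindent{\it Step 3. Absence of concentration.} By \eqref{box} and \eqref{gbound}, there are $c,\eta_0>0$ such that $\sigma_n(B)-g_n(y)-y^2B\ge c$ for $|y|\le2\eta_0$. Put $\phi_n=(w_n-B)^+$. On this interval, $m_n\ge c-y^2\phi_n$ wherever $\phi_n>0$.

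Let $\eta\le\eta_0$, and let $0\le\chi\le1$ be smooth, supported in $[-2\eta,2\eta]$, and equal to $1$ on $[-\eta,\eta]$. Integration by parts gives
\[
\int\chi\phi_nm_n=-\int\chi\,\big(\delta_n\phi_n'^2+\tfrac{\eps_n}2\phi_n^2\big)
+\tfrac12\int(\delta_n\chi''-\eps_ny\chi')\,\phi_n^2\le o(1),
\]
because $\chi'$ vanishes near the axis. Therefore, by \eqref{E},
\[
c\int\chi\phi_n\le\int\chi\,y^2\phi_n^2+o(1)\le4E\eta+o(1).
\]
The same holds for $(A-w_n)^+$. Thus $\limsup\int_{-\eta}^\eta|w_n|\le C\eta$, and $w_n\to\bw$ in $L^1_\loc(\RR)$.

\medskip\noindent{\it Step 4. Boundary conditions.} Let $r=\min(\alpha-A,B-\beta)$, and choose $Y>0$ with $r^2(Y^2-K)>2E$. By \eqref{E}, there is a regular point $t\in(\sqrt K,Y)$ with $|\bw(t)-w_r|<r$. By \eqref{limitH}, both $\bH(t,A)$ and $\bH(t,B)$ are negative, and Lemma~\ref{nested} gives (iii).

For $y\ge Y$, the derivative of $k\mapsto y^2k-\sigma(k)$ is at least $Y^2-K$ on $[A,B]$. Since $\bg'=-2y\bw$, the first identity in \eqref{limitH} shows that $\bw$ is locally Lipschitz there, with $(y^2-\sigma_w(\bw))\,\bw'=0$. So $\bw$ is constant on $(Y,\infty)$, and the constant is $w_r$ by \eqref{E}.

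Let $\varphi$ be smooth, equal to $0$ for $y\le Y$ and to $1$ for $y\ge Y+1$. Since $S'=-yv'$, each solution of \eqref{ode}--\eqref{bc} satisfies
\begin{equation}\label{vtail}
\int\varphi'\,(v-v_r)\,dy=-\int(\varphi/y)'\,\big(\sigma(w)-\sigma(w_r)-\eps yw'-\delta w''\big)\,dy .
\end{equation}
Integrate the last two terms by parts. By dominated convergence, the right-hand side tends to $0$ along our sequence. Since $v_n=U_n-yw_n$ and $U_n'=w_n$, it follows that $U_n$ converges locally uniformly to a primitive $\bar U$ of $\bw$. The limit $\bv=\bar U-y\bw$ is constant for $y>Y$, and equals $v_r$ there by \eqref{vtail}. The left boundary condition is obtained in the same way.

\medskip\noindent{\it Step 5. The limit equations.} The relations $\bv=\bar U-y\bw$, $\sigma(\bw)=\bg+y^2\bw$, and $\bg'=-2y\bw$ give \eqref{ode} with $\eps=\delta=0$ on $\RR$. We have $y\bw\in L^2_\loc(\RR)$ and $W(\bw)=\bg\bw+\frac12y^2\bw^2-\bh$, so $\Ecal$ and $\bv\sigma(\bw)$ are locally integrable. Direct substitution gives
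\begin{equation}\label{F}
F:=y\,\Ecal+\bv\,\sigma(\bw)=\tfrac12y\bar U^2+\bar U\bg-y\bh,
\qquad F'=\Ecal-y^2\bw^2-y\bh' .
\end{equation}
Since $yh_n'\le-y^2w_n^2$, Fatou's lemma gives $y\bh'\le-y^2\bw^2$. Thus $F'\ge\Ecal$, which is \eqref{entropy}.
\end{proof}

The next lemma compares a limiting wave fan with a rarefaction wave.

\begin{lemma}[Velocity across a wave fan]\label{fan}
The limit in Proposition~\ref{compact} has the following properties.
\begin{enumerate}
\item[(i)] If $s\ge0$, $k\ge w_r$, and $\bH(s+,k)\le0$, then $\bw\le k$ a.e.\ on $(s,\infty)$.
\item[(ii)] Let $w_r\le k_0<k_1$, with $\sigma\le\sigma(k_0)$ on $[w_r,k_0]$ and $\sigma_w\ge0$ on $[k_0,k_1]$. If $\bw(t_j)\to k_1$ for some regular points $t_j\downarrow0$, then
\[
\int_0^\infty(\bw-w_r)\,dy\ge\int_{k_0}^{k_1}\sqrt{\sigma_w}\,dk .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t_*\in[s,\infty]$ be maximal with $\bw=k$ a.e.\ on $(s,t_*)$. If $t>t_*$, then $\bH(t,k)<0$ by \eqref{limmono}. Hence $k>w_r$ by \eqref{energy}, and Lemma~\ref{nested} gives $w_n<k$ on $(t,\infty)$ for large $n$.

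(ii) By \eqref{limitH}, $\bg(0)=\sigma(k_1)$ and $\bH(0+,k_1)=0$. So $\bw\le k_1$ a.e.\ on $(0,\infty)$. Consider the continuous functions
\[
Q(y):=2\int_0^yz\,(\bw-w_r)\,dz,\qquad q(y):=\int_{k_0}^{k_1}\min(\sigma_w(k),y^2)\,dk .
\]
By \eqref{limitH},
\[
Q=\sigma(k_1)-\sigma(\bw)+y^2(\bw-w_r)\qquad\text{a.e.},
\]
and this is at least $q$ when $w_r\le\bw\le k_1$. On a component of the open set $\{y>0:\ Q<q\}$ we therefore have $\bw<w_r$ a.e., so that $Q-q$ decreases. Such a component would be unbounded, which is impossible since $\bw=w_r$ for large $y$. Hence $Q\ge q$, and by Fubini's theorem
\[
\int_0^\infty(\bw-w_r)\,dy=\int_0^\infty\frac Q{2y^2}\,dy
\ge\int_0^\infty\frac q{2y^2}\,dy=\int_{k_0}^{k_1}\sqrt{\sigma_w}\,dk .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In Steps 1--3 we show that, for each compact admissible family $\Fcal$, there is $\kappa>0$ such that every problem in $\Fcal$ has a centered solution in the range \eqref{range}.

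\medskip\noindent{\it Step 1. A priori estimates on the axis.} We claim that, for small $\kappa$, every centered solution satisfies \eqref{box} with strict inequalities. It suffices to prove this for large $n$ along any centered sequence. We drop the index $n$ in the next two paragraphs.

By \eqref{point} and \eqref{gbound},
\[
|S(y)-S(0)|\le C\eps^{1/8}\quad\text{for }|y|\le\eps^{1/4},\qquad
|w(\pm\eps^{1/4})|\le C\eps^{-3/8}.
\]
Fix $b'\in(b,B)$. For a large constant $C_1$, the function $w-b'-C_1\eps^{-7/8}y^2$ is negative at $y=\pm\eps^{1/4}$. At a positive maximum between these points we would have
\[
\sigma(b')-\sigma(b)-C\eps^{1/8}\le m\le2C_1\eps^{-7/8}(\delta+\eps y^2)\le4C_1\eps^{1/8},
\]
which is false for large $n$. Hence $w\le b'+C_1\eps^{1/8}<B$ for $|y|\le\sqrt\delta$. Likewise $w>A$ there.

In the variable $\xi=y/\sqrt\delta$ we have $w_{\xi\xi}+\eps\xi w_\xi=m$, and $|m|\le K(B-A)$ for $0\le\xi\le1$. At some point of this interval $|w_\xi|\le B-A$. Integrating from that point, we find
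\[
\sqrt\delta\,|w'(0)|\le e^{1/2}(1+K)(B-A)<P .
\]

Finally, suppose that $S_n(0)=\sigma_n(b)$ along a subsequence, and apply Proposition~\ref{compact}. Since $\int_0^1y\bw^2\,dy<\infty$, there are regular points $t_j\downarrow0$ with $t_j\bw(t_j)\to0$. Then $\sigma(\bw(t_j))\to\bg(0)=\sigma(b)$, and $\bw(t_j)\to b$ by \eqref{H1}. The same holds on the left of the axis. Lemma~\ref{fan}, with $k_0=\beta$ and $k_1=b$, gives
\[
v_r-v_l=\int_{-\infty}^0(\bw-w_l)\,dy+\int_0^\infty(\bw-w_r)\,dy\ge2\int_\beta^b\sqrt{\sigma_w}\,dk .
\]
This contradicts \eqref{novac}. The case $S_n(0)=\sigma_n(a)$ is symmetric.

\medskip\noindent{\it Step 2. The degree argument.} For each integer $j>|A|+|B|$, let $\sigma^j$ equal $\sigma$ on $[-j,j]$ and be continued by its tangent lines. Put $\sigma^\infty=\sigma$. For $0\le\theta\le1$, consider the problem with
\[
\sigma^{j,\theta}(k)=(1-\theta)\sigma^j(k)+\theta k,\qquad
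(v_l^\theta,w_l^\theta)=(1-\theta)(v_l,w_l)+\theta(v_r,w_r),
\]
and with the same right state. It is admissible, by concavity of the square root. As the original problem, $j\le\infty$, and $\theta$ vary, we obtain a compact family with the same constant $K$. Take $\kappa\le 1$ from Step~1 for this family. Fix $\eps,\delta$ as in \eqref{range}, and fix $j<\infty$.

Let $\Omega=(A,B)\times(-P,P)\times(0,1)$. For $(k,p,\tau)\in\overline\Omega$, solve \eqref{sys} with the law $\sigma^{j,\theta}$ and the initial values
\[
w(0)=k,\qquad\sqrt\delta\,w'(0)=p,\qquad S(0)=(1-\tau)\,\sigma^{j,\theta}(a)+\tau\,\sigma^{j,\theta}(b).
\]
The solution is global because the law is Lipschitz. By Lemma~\ref{decay}, $w'$ has Gaussian decay, uniformly in $(k,p,\tau,\theta)$. Hence
\[
\Phi_\theta(k,p,\tau):=\Big(w(-\infty)-w_l^\theta,\ \ w(+\infty)-w_r,\ \ v_r-v_l^\theta+\int_\RR yw'\,dy\Big)
\]
is continuous in all its variables. Its zeros correspond to centered solutions, so by Step~1 none lies on $\del\Omega$.

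The map $\Phi_1$ is affine, and vanishes at the point of $\Omega$ that corresponds to $w\equiv w_r$. Its zero set is an affine subspace which does not meet $\del\Omega$, and is therefore a single point. Thus $\deg(\Phi_0,\Omega,0)=\deg(\Phi_1,\Omega,0)=\pm1$. We obtain a centered solution $w^j$ for the law $\sigma^j$.

\medskip\noindent{\it Step 3. Removal of the truncation.} The parameters $\eps,\delta$ are still fixed. By \eqref{box} and the local existence theorem for \eqref{sys}, the functions $w^j$ are uniformly bounded on a fixed neighborhood of $0$, for large $j$. Outside this neighborhood they are uniformly bounded by \eqref{point}. So $\sigma^j(w^j)=\sigma(w^j)$ for large $j$.

\medskip\noindent{\it Step 4. Reduction to an admissible family.} Let $\sigma$ and $\Dcal$ be as in the theorem. Enlarge $[\alpha,\beta]$ so that it contains all the values $w_l,w_r$ occurring in $\Dcal$. By \eqref{H2} we can choose $A,a,b,B\in I$ so that \eqref{novac} holds on $\Dcal$. If $I=\RR$, the theorem follows from Steps 1--3 and Proposition~\ref{compact}.

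Suppose that $\inf I$ is finite. By \eqref{H2} and the Cauchy--Schwarz inequality, $\sigma\to-\infty$ at this end. The number $Y$, and the bound $C_0$ for $|g|$ on $[-Y,Y]$ given by \eqref{gbound}, do not depend on the values of $\sigma$ outside $[A,B]$. We may thus choose $A'\in(\inf I,A)$, and replace $\sigma$ on $(-\infty,A')$ by a $C^1$ continuation with positive derivative, so that
\[
\sigma(k)<-C_0-Y^2|k|\qquad\text{for all }k\le A' .
\]
A finite upper end is treated in the same way.

By Proposition~\ref{compact}\,(iii), for small $\kappa$ all centered solutions of the modified problems lie in $(A,B)$ for $|y|\ge Y$. If $\inf w\le A'$, the infimum is attained in $(-Y,Y)$. At that point $m\ge0$, so $\sigma(w)\ge g+y^2w$, a contradiction. Hence the solutions and their limits take values only where $\sigma$ was not modified.
\end{proof}

%===============================================================
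\section{Phase dynamics with balanced viscosity and capillarity}

We now assume $\delta=O(\eps^2)$ and estimate the total variation. Let $\Hcal_0$ be the set of states $k\in\Hcal$ of one of the following two kinds:
\begin{itemize}
\item $k$ lies in an \emph{extreme phase}, that is, $\sigma_w>0$ on $I\cap[k,\infty)$ or on $I\cap(-\infty,k]$;
\item $k$ is \emph{strictly stable}, that is, $W(j|k)>0$ for all $j\ne k$.
\end{itemize}
If $\{\sigma_w\le0\}$ is empty or an interval, as for a van der Waals fluid, then $\Hcal_0=\Hcal$. In that case all metastable states are included.

\begin{theorem}[Total variation bounds for every capillarity-viscosity ratio]\label{mainBV}
Assume \eqref{H1}--\eqref{H2}. Let $\Gamma>0$, and let $\Dcal\subset(\RR\times I)^2$ be compact. There are $\eps_0,C>0$ and a compact interval $J\subset I$ such that, for all data in $\Dcal$ and all
\[
0<\eps\le\eps_0,\qquad0\le\delta\le\Gamma\eps^2,
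\]
the problem \eqref{ode}--\eqref{bc} has a solution on $\RR$, and these solutions have the following properties.
\begin{enumerate}
\item[(i)] The function $w$ takes its values in $J$, and $TV(v)=\int_\RR|y|\,|w'|\,dy\le C$.
\item[(ii)] If $w_l,w_r\in\Hcal_0$ for all data in $\Dcal$, then
\[
TV(v)+TV(w)\le C\,\big(|v_r-v_l|+|w_r-w_l|\big).
\]
For $\delta=0$ the set $\Hcal_0$ can be replaced by $\Hcal$, and $TV(w)\le C$ for arbitrary data in $\Dcal$.
\item[(iii)] For fixed data, every sequence of these solutions with $\eps\to0$ has a subsequence converging in $L^1_\loc(\RR)$ to a bounded entropy Riemann solution. If $I$ is a finite union of intervals on which $\sigma$ is monotone, this limit has bounded variation on $\RR$, whatever the data.
\end{enumerate}
\end{theorem}

For $\delta>0$ the solutions are of class $C^3$. For $\delta=0$ the equations hold in the sense of distributions on $\RR$; the function $v$ is continuous, and $w$ may jump at $y=0$ only.

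\begin{proof}
By Step~4 of the previous proof we may work with a compact admissible family. The modification of $\sigma$ made there does not affect the additional hypotheses in (ii) and (iii). For small $\eps_0$ and $\delta>0$, condition \eqref{range} holds, so centered solutions exist. Steps 1--3 apply to all centered solutions of any such family, with $\delta\le\Gamma\eps^2$ and $\eps$ small. Constant solutions need no discussion.

\medskip\noindent{\it Step 1. Uniform bound for $w$.} If there is no such bound then, up to symmetry, there is a centered sequence with $\max w_n=w_n(t_n)\to\infty$ and $t_n>0$. Let $s_n$ be the last point of $[0,t_n)$ where $w_n=B$. Every value taken on $[s_n,t_n]$ is also taken on $[t_n,\infty)$. So Lemma~\ref{cost} gives
\[
\int_{s_n}^{t_n}y\,|w_n'|\,dy\le C_1:=\sqrt{2\Gamma E}.
\]
In particular $s_n\to0$, and $S_n(s_n)\le\sigma(b)+o(1)$ by \eqref{gbound}.

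Put $c=(\sigma(B)-\sigma(b))/3$ and $\eta=c/C_1$. Since $S_n'=y^2w_n'$, we have $S_n\le\sigma(b)+c+o(1)$ on $[s_n,\min(t_n,\eta)]$. Hence $m_n\ge c$ on this interval for large $n$. As $m_n(t_n)\le0$, we get $t_n>\eta$, and $m_n\ge c$ on $[\eta/2,\eta]$. But $m_n\to0$ in the sense of distributions, because $w_n$ is bounded in $L^1_\loc$. This contradiction provides the interval $J$, which we take to contain $[A,B]$. Let $K_J$ bound $|\sigma_w|$ on $J$.

\medskip\noindent{\it Step 2. Total variation of $v$.} Take $Y_1=Y_1(K_J,\Gamma)$ from Lemma~\ref{decay}, and put $Y_2=Y_1+1$. By \eqref{E}, there is $s\in[Y_1,Y_2]$ with $\eps w'(s)^2\le E$. Since $m(s)$ is bounded by \eqref{mg}, we have $N(s)\le C$. Therefore
\begin{equation}\label{tail}
y\,|w'(y)|\le\frac C\eps\exp\Big(-\frac{y-s}{6(1+\Gamma)\eps}\Big),\qquad y\ge s,
\end{equation}
and $\int_{Y_2}^\infty y|w'|\,dy\le C$.

Let $y_1<y_2<\dots$ be the critical points of $w$ in $[0,Y_2]$. By Lemma~\ref{nested}, the intervals $J_i=w([y_i,y_{i+1}])$ are nested and contain $w_r$. Denote their lengths by $\ell_i$. The function $H(y_{i+1},\cdot)$ is nonpositive at both ends of $J_i$. Its second derivative is at least $-L$ on $J_i$, where $L=K_J+Y_2^2$. By \eqref{energy},
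\[
D(y_{i+1},\infty)\le H(y_{i+1},w_r)\le L\,\ell_i^2/8 .
\]

Divide the indices into consecutive blocks $p\le i\le q$, where $q$ is the last index with $\ell_q\ge\ell_p/2$. Each $J_i$ with $p<i<q$ contains $J_q$, whose values are all taken on $[y_q,\infty)$. If $q>p+1$, Lemma~\ref{cost} on $[y_{p+1},y_q]$ gives
\[
\ell_q\sum_{p<i<q}y_i\le\big(2\Gamma L\,\ell_p^2/8\big)^{1/2}\le\ell_q\sqrt{\Gamma L}.
\]
In all cases, therefore,
\[
\int_{y_p}^{y_{q+1}}y\,|w'|\,dy\le\ell_p\sum_{i=p+1}^{q+1}y_i\le\ell_p\,\big(\sqrt{\Gamma L}+2Y_2\big).
\]
The length $\ell_p$ is at least halved from one block to the next. The rest of $[0,Y_2]$ consists of at most two intervals on which $w$ is monotone. Hence
\[
\int_0^{Y_2}y\,|w'|\,dy\le\big(2\sqrt{\Gamma L}+6Y_2\big)\,|J|,
\]
and (i) is proved for $\delta>0$.

\medskip\noindent{\it Step 3. Total variation of $w$ near the axis.} Assume that the data of every problem in the family lie in its set $\Hcal_0$. We claim that, for some $\eta>0$ and all small $\eps$, the function $w$ has at most two critical points in $[0,\eta]$. With Step~2 and the reflection $y\mapsto-y$, this gives $TV(w)\le C$.

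Suppose that the claim fails. Then there is a centered sequence with three critical points tending to $0+$, and we may assume the conclusions of Proposition~\ref{compact}. By symmetry, either $w_r$ is strictly stable or $\sigma_w>0$ on $[w_r,\infty)$. Choose consecutive critical points $0\le s_n<t_n\to0$, the first a maximum with value $k_n$ and the second a minimum with value $j_n$. Denoting the right data by $w_{r,n}$, we have
\begin{equation}\label{three}
j_n<w_{r,n}<k_n,\qquad H_n(t_n,k_n)<H_n(t_n,j_n)=0<H_n(t_n,w_{r,n}).
\end{equation}

If $w_r$ is strictly stable, there is $c>0$ with $W_n(k|w_{r,n})\ge c\,(k-w_{r,n})^2$ on $J$ for large $n$. Then $H_n(t_n,\cdot)$ lies above its tangent at $w_{r,n}$ on $J$, contrary to \eqref{three}.

In the other case, choose $c,r>0$ such that $(\sigma_n)_w\ge c^2$ on $J_*:=[w_r-r,\max J]$ for large $n$. The idea is that the oscillation near the axis dissipates too much energy for $w_n$ to come to rest in $J_*$, although the boundary condition forces it to do so. We make three observations.

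\smallskip
(a) {\it There is $c_1>0$ such that $H_n(y,k_n)\le-c_1\eps_n^2$ for $y\ge t_n$.} The function $H_n(t_n,\cdot)$ is convex on $J_*$, so \eqref{three} implies $j_n<w_r-r$. Let $s_n'\in(s_n,t_n)$ be the point where $w_n=w_r-r/2$. By \eqref{mono} and \eqref{diag},
\[
\delta_nw_n'^2\le2\max_JH_n(0,\cdot)\le C .
\]
For a small constant $c_2$, the variation of $w_n$ on $[0,c_2\sqrt{\delta_n}]$ is thus at most $r/4$. Consequently
\[
\int_{s_n'}^{t_n}y\,|w_n'|\,dy\ge c_2\sqrt{\delta_n}\;r/4 .
\]
All values taken on $[s_n',t_n]$ are also taken on $[t_n,\infty)$. Lemma~\ref{cost} gives $D_n(s_n',t_n)\ge c_1\eps_n^2$, and (a) follows from $H_n(s_n,k_n)=0$.

\smallskip
(b) {\it If $k_n\to\bar k$, as we may assume, then $\bw=\bar k$ a.e.\ on $(0,c)$.} By Lemma~\ref{nested}, $\bw\le\bar k$ on $(0,\infty)$. The continuous function $G:=\del_k\bH$ satisfies
\[
\del_yG(y,k)=2y\,(\bw-k),\qquad G(y,\bw(y))=0\quad\text{a.e.},
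\]
and $G(0,\bar k)=\lim m_n(s_n)\le0$. If (b) fails, then $G(c,\bar k)<0$. Since $G(c,\cdot)$ is nondecreasing on $J_*$, the continuous function
\[
M(y):=\max_{w_r\le k\le\bar k}G(y,k)
\]
is negative at $y=c$. On an interval where $M<0$ we have $\bw<w_r$ a.e., so $M$ is nonincreasing there. Hence $M<0$ on $[c,\infty)$. This is impossible, since $\bw=w_r$ for large $y$.

\smallskip
(c) {\it For large $n$, one has $w_n\in J_*$ on $T:=[2c/5,3c/5]$.} By (b), \eqref{limitH}, and monotonicity, $\bH(\cdot,\bar k)=0$ on $(0,c)$. Thus $D_n(c/5,3c/5)\to0$. By (b), $w_n>w_r-r/2$ somewhere in $[c/5,2c/5]$. If $w_n(t)<w_r-r$ for some $t\in T$, the levels in $[w_r-r,w_r-r/2]$ are crossed in $[c/5,t]$, and again after $t$. Lemma~\ref{cost} then gives $2\Gamma D_n(c/5,t)\ge(cr/10)^2$, which is false for large $n$.

\smallskip
For $y\in T$ we have $\del_k^2H_n\ge c^2/2$ on $J_*$. So (a), (c), and \eqref{diag} give
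\[
-c_1\eps_n^2\ge H_n(y,k_n)\ge m_n\,(k_n-w_n)+\frac{c^2}4(k_n-w_n)^2\ge-\frac{m_n^2}{c^2}.
\]
Thus $m_n$ has a constant sign on $T$, and $|m_n|\ge c\sqrt{c_1}\,\eps_n$ there. On the other hand, if $\chi\ge0$ is a nonzero test function supported in $T$, then (b) gives
\[
\int\chi\,m_n\,dy=\int\big(\delta_n\chi''-\eps_n(y\chi)'\big)\,(w_n-\bar k)\,dy=o(\eps_n).
\]
This contradiction proves the claim.

\medskip\noindent{\it Step 4. Small jumps.} Put $d=|v_r-v_l|+|w_r-w_l|$. Steps 2 and 3 give \eqref{BV} when $d$ is bounded below, and for $d=0$ we take the constant solution. For small $d>0$ we only use that the compact set $\Dcal_w$ of strain data lies in $\Hcal$.

Choose $c,r>0$ such that $\sigma_w\ge c^2$ within distance $r$ of $\Dcal_w$. Consider the laws
\[
\tilde\sigma(k)=\int_0^k\max\big(\sigma_w(w_r+d\,\xi),c^2\big)\,d\xi,\qquad w_r\in\Dcal_w,\quad0\le d\le1,
\]
with data $\tilde v_r=\tilde w_r=0$ and $|\tilde v_l|+|\tilde w_l|=1$. These problems form a compact admissible family, for the constants $\tilde\beta=-\tilde\alpha=1$, $\tilde b=-\tilde a=1+1/c$, and $\tilde B=-\tilde A=\tilde b+1$. All states lie in an extreme phase. By Section~3 and Steps 1--3, for small $\eps$ these problems have centered solutions $(\tilde v,\tilde w)$, with uniformly bounded amplitude and total variation.

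For small $d$, the pair $(v_r,w_r)+d\,(\tilde v,\tilde w)$, with the appropriate left data, solves the original problem and satisfies \eqref{BV}. It is centered for the original constants, because $w(0)-w_r$, $\sqrt\delta\,w'(0)$, and $S(0)-\sigma(w_r)$ are $O(d)$. We select these solutions for small $d$.

\medskip\noindent{\it Step 5. The case $\delta=0$.} Fix $\eps$ and let $\delta\to0$. By (i) and Helly's theorem, a subsequence of the selected solutions converges boundedly at each $y\ne0$. The limit solves \eqref{ode} with $\delta=0$ in the sense of distributions on $\RR$. It satisfies \eqref{bc} by \eqref{tail}, and inherits all the above bounds.

For $y\ne0$ we have $\eps yw'=\sigma(w)-y^2w-g$. So $w$ is of class $C^2$ there, and $\eps(yw')'=(\sigma_w(w)-y^2)\,w'$. This is a linear first-order equation for $w'$. Hence $w$ is monotone on each half-line, and $TV(w)\le3|J|$. The function $v=U-yw$ is continuous. Together with Step~4, this completes the proof of (i) and (ii).

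\medskip\noindent{\it Step 6. The limit.} Solutions with $\delta=0$ are limits of centered solutions. By a diagonal argument, it suffices to prove (iii) for centered sequences. Convergence is given by Proposition~\ref{compact}. By (i), $\bv$ has bounded variation, and so does $\bw$ away from the axis. Let $\sigma$ be piecewise monotone. We show that $\bw$ is monotone on the regular points of some interval $(0,\eta)$.

Let $0<s<t$ be regular. By Lemma~\ref{fan}\,(i) and its mirror image,
\begin{equation}\label{order}
\begin{aligned}
\bw(s)\ge w_r&\ \Longrightarrow\ \bw(t)\le\bw(s),\\
\bw(s)\le w_r&\ \Longrightarrow\ \bw(t)\ge\bw(s).
\end{aligned}
\end{equation}
We are therefore done unless $\bw-w_r$ takes both signs at regular points arbitrarily close to $0+$. In that case \eqref{order} provides $r>0$ such that $|\bw-w_r|\ge r$ at all small regular points. Regular points are dense, so we can choose regular points $s_j<t_j\le2s_j$, with $t_j\to0$, such that
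\[
\bw(s_j)\le w_r-r,\qquad k_j:=\bw(t_j)\ge w_r+r .
\]
We may assume that $k_j\to k_*$. Then $\bH(0+,k)=W(k|k_*)$ by \eqref{limitH}.

For large $n$, the function $w_n$ crosses the levels in $[w_r+r/4,w_r+r/2]$ within $[s_j,t_j]$, and again after $t_j$. By Lemma~\ref{cost}, there is $c>0$ such that
\[
\bH(0+,k)-\bH(t_j,k)\ge c\,t_j^2\qquad\text{for all }j\text{ and }k .
\]
Taking $k=k_j$ and then $k=k_*$, we find for large $j$
\[
W(k_j|k_*)>0,\qquad W(k_*|k_j)\le t_j^2\,\big(\tfrac12(k_*-k_j)^2-c\big)<0 .
\]
But $\sigma$ is monotone between $k_j$ and $k_*$ for large $j$, so these two numbers cannot have opposite signs.
\end{proof}

%===============================================================
\section{Optimality of the assumptions}

We finally show that the ranges of $\delta$ in Theorems~\ref{main} and~\ref{mainBV} cannot be enlarged, and that \eqref{BV} does not extend to elliptic data. The statements concern all solutions, however they are constructed.

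\begin{theorem}[Necessity of the scalings and of hyperbolic data]\label{sharp}
Let $(v_n,w_n)$ solve \eqref{ode}--\eqref{bc}, with fixed data and with positive parameters $\eps_n,\delta_n\to0$.
\begin{enumerate}
\item[(i)] Let $\sigma(w)=w^3+w$, $w_l=w_r=0$, and $v_l\ne v_r$. If $(v_n,w_n)$ converges in $L^1_\loc(\RR)$ to a Riemann solution, then $\delta_n=o(\eps_n)$.
\item[(ii)] For the same problem, if $TV(w_n)$ is bounded, then $\delta_n=O(\eps_n^2)$.
\item[(iii)] Let $\sigma(w)=w^3-w$, $w_l=1$, $w_r=0$, and $v_l=v_r=0$. If $\delta_n=\gamma\eps_n^2$ with $\gamma>0$, then $TV(w_n)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose for the moment that the sequence $w_n$ is locally bounded. Testing the first identity in \eqref{mg} against a fixed function shows that $g_n$, and hence $m_n$, is locally bounded. If also $\eps_n^2\le C\delta_n$, then in the variable $\xi=y/\sqrt\delta$ the equation $w_{\xi\xi}+(\eps y/\sqrt\delta)\,w_\xi=m$ has bounded coefficients for bounded $y$. Arguing on unit intervals in $\xi$, as in Step~1 of the proof of Theorem~\ref{main}, we get
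\begin{equation}\label{grad}
\sqrt{\delta_n}\,|w_n'|\le C_R\qquad\text{on }[-R,R].
\end{equation}

\medskip\noindent{\it Step 1. Energy must be dissipated.} Consider the problem in (i). Assume that $w_n$ is locally bounded and that $(v_n,w_n)$ converges in $L^1_\loc$ to a Riemann solution $(\bv,\bw)$. We claim that
\begin{equation}\label{dich}
\delta_nw_n'^2\to0\quad\text{and}\quad\eps_nw_n'^2\not\to0\qquad\text{in }L^1_\loc(\RR).
\end{equation}
Since $m_n\to0$ in the sense of distributions, \eqref{mg} shows that $g_n\to\bg=\sigma(\bw)-y^2\bw$ locally uniformly, and that $m_n\to0$ in $L^1_\loc$. For a test function $\chi$,
\[
\delta_n\int\chi\,w_n'^2=-\int\chi\,m_nw_n+\tfrac12\int\big(\delta_n\chi''-\eps_n(y\chi)'\big)\,w_n^2\to0 .
\]

Suppose that $\eps_nw_n'^2\to0$ in $L^1_\loc$ as well. Normalize $W(0)=0$. By \eqref{defH}, $h_n$ converges in $L^1_\loc$ to
\[
\bh=\tfrac12\bg\bw+\tfrac14\bw^4,\qquad\text{with}\quad\bh'=-y\bw^2 .
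\]
Thus $\bg$ and $\bh$ are continuous. If $\bw$ does not vanish a.e.\ on $(0,\infty)$, let $y_*>0$ be the right end of its support. Then $\bg(y_*)=\bh(y_*)=0$, so $\bw$ has essential limit $0$ as $y\uparrow y_*$.

For small $k$ and for $y<y_*$ close to $y_*$, the quantity $\sigma_w(k)-y^2$ does not vanish: it is positive if $y_*\le1$, and negative if $y_*>1$. As in Step~4 of Proposition~\ref{compact}, $\bw$ is then constant on some interval $(y_*-\eta,y_*)$. The constant is zero, contrary to the choice of $y_*$. The half-line $y<0$ is treated in the same way. So $\bw=0$ and $\bv$ is constant, which contradicts $v_l\ne v_r$. This proves \eqref{dich}.

\medskip\noindent{\it Step 2. Proof of (i).} By \eqref{dich}, applied to subsequences, it suffices to show that $w_n$ is locally bounded. We use a classical argument of Keller--Osserman type. Let $\chi=R^2-y^2$. At a positive maximum of $\chi w_n$ in $(-R,R)$ we have $m_n\le C_Rw_n/\chi^2$. By \eqref{mg}, at that point
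\[
(\chi w_n)^3\le C_R\,(\chi w_n+|g_n|).
\]
Negative minima are similar. Since $g_n-g_n(0)$ is locally bounded, we obtain $|w_n|\le C\lambda_n$ on each compact set, where $\lambda_n=1+|g_n(0)|^{1/3}$. Testing \eqref{mg} against a fixed function and using the $L^1$ bound, we find
\[
|g_n(0)|\le C+C\int_{-1}^1|w_n|^3\,dy\le C\lambda_n^2 .
\]
Hence $\lambda_n$ is bounded.

\medskip\noindent{\it Step 3. Proof of (ii).} Suppose that $\eps_n^2/\delta_n\to0$ along a subsequence. By Helly's theorem we may assume that $w_n\to\bw$ boundedly. As above, $g_n\to\sigma(\bw)-y^2\bw$, and so $\bw$ is constant near each of $\pm\infty$. By \eqref{energy} and \eqref{grad},
\[
\int_{|y|>1}|y|\,w_n^2\,dy\le H_n(1,0)+H_n(-1,0)\le C,
\]
so both constants are zero. By \eqref{vtail}, $(v_n,w_n)$ converges to a Riemann solution. But \eqref{grad} gives
\[
\eps_n\int_{-R}^Rw_n'^2\,dy\le C_R\,\frac{\eps_n}{\sqrt{\delta_n}}\,TV(w_n)\to0,
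\]
contrary to \eqref{dich}.

\medskip\noindent{\it Step 4. Proof of (iii).} Suppose that $TV(w_n)$ is bounded along a subsequence. By the remarks leading to \eqref{grad}, this is a centered sequence for $\beta=-\alpha=2$ and sufficiently large $b=-a$ and $B=-A$. We apply Proposition~\ref{compact}. By \eqref{grad}, $|h_n(y)-h_n(0)|\le C|y|$ for $|y|\le1$, so $\bH$ is continuous at $y=0$. Put $k_+=\bw(0+)$.

Take $W=(w^2-1)^2/4$. The function $F$ in \eqref{F} is then nondecreasing, and vanishes near $-\infty$. Hence
\[
0\le\bar U(0)\,\bg(0)=-\sigma(k_+)\int_0^\infty\bw\,dy .
\]
If $k_+>1$, this contradicts Lemma~\ref{fan}\,(ii) with $k_0=1$ and $k_1=k_+$. The case $k_+<-1$ is excluded by the mirror image of that lemma. So $|k_+|\le1$, and for a.e.\ $y>0$
\[
\tfrac34\bw^4-\tfrac12(1+y^2)\,\bw^2=\bH(y,0)\le W(0|k_+)\le\tfrac14 .
\]
This forces $\bw^2<1+y^2$. Since $\bg=\bw\,(\bw^2-1-y^2)$, we get $(\bg^2)'=-4y\bg\bw\ge0$ on $(0,\infty)$. As $\bg$ vanishes for large $y$, both $\bg$ and $\bw$ vanish on $(0,\infty)$. Therefore $\bH(0,1)=W(1|0)=-1/4$. On the other hand, $H_n(0,w_l)\ge0$ by the counterpart of \eqref{energy} on $y\le0$. Since $w_l=1$, this is a contradiction.
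\end{proof}

%===============================================================
\end{document}
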